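\documentclass{amsart}
\usepackage{amssymb}
\usepackage{tikz-cd}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\tX}{\widetilde{\mathcal{X}}}
\newcommand{\UM}{U(\mathcal{M})}
\newcommand{\rB}{\mathrm{B}}
\newcommand{\rC}{\mathrm{C}}
\newcommand{\rS}{\mathrm{S}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\inv}{inv}

\title{May--Steenrod structures from polygons and barycentric subdivision}
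\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Steenrod's cup-$i$ products give cochain formulae for his squaring operations. Kaufmann and Medina-Mardones extended them to all primes by constructing May--Steenrod structures on the Barratt--Eccles, surjection and $\UM$ operads, and on simplicial and cubical cochains. Their proof proceeds by induction on the degree and uses a tower of chain contractions. This article gives a direct proof, over the integers and in every arity. The structures are written in closed form using two classical chains, the boundary of a polygon and the barycentric subdivision of a simplex, and the required identities follow from the Leibniz rule. We also show that the polygon alone suffices to represent the Steenrod operations at odd primes.
\end{abstract}

\maketitle

\section{Introduction}

To compute a Steenrod operation on a given cocycle one needs a formula at the cochain level. At the prime $2$ the cup-$i$ products of \cite{Ste47} provide one. At odd primes the operations were defined through an existence argument \cite{Ste53}, whose algebraic content was isolated by May \cite{May70}: one needs an equivariant chain map from the periodic resolution $\cW(r)$ of the cyclic group of order $r$ to a complex of operations in $r$ variables.

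Kaufmann and Medina-Mardones \cite{KM21} call a family of such maps a May--Steenrod structure when it factors suitably through an $E_\infty$-operad. Their main result is an effective construction of these structures on the Barratt--Eccles operad $\cE$, the surjection operad $\cX$ and the operad $\UM$, and of natural ones on the cochains of simplicial and cubical sets. The resulting cup-$(r,i)$ products have since been used in a cochain level proof of the Cartan formula \cite{CM23} and in physics \cite{Fen25}.

The proof in \cite{KM21} contains two inductions on the degree. The first verifies a formula for $\cE$. The second defines the structure on $\cX$, using a homotopy assembled from a tower of contractions $\cX(r) \to \cX(r-1) \to \dots \to \cX(1)$. Brumfiel and Morgan \cite{BM23} have developed this recursive method systematically, and they extract closed formulae from it by further inductions. One can also pass from $\cE$ to $\cX$ by the table reduction morphism of Berger and Fresse \cite{BF04}, in which case the work lies in proving that table reduction is a chain map.

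The purpose of this paper is to prove the result without recursion or contractions. We make two observations. First, the polygon $c = \sum_i x_i x_{i+1}$, indexed by $\Z/r$, is an invariant cycle in the algebra of words. The Leibniz rule then shows that
\[
x_0, \quad x_0x_1, \quad x_0c, \quad x_0x_1c, \quad x_0c^2, \quad x_0x_1c^2, \quad \dots
\]
have the same boundaries as the generators of $\cW(r)$. This settles the case of $\cE$. Second, an ordering of $\{1,\dots,r\}$ selects an element from every non-empty subset. Multiplying by the barycentric subdivision of the simplex and applying this selection carries the chains above to $\cX$ and to $\UM$. The only cancellation involved is that of the interior faces of the subdivision.

We obtain the same maps to $\cE$ and $\cX$, and the same cochain operations, as \cite{KM21}. In $\UM$ our formula has additional degenerate terms, which correct an oversight there (Remark~\ref{r:degenerate}). We also show that the subdivision can be omitted if one only wants Steenrod operations at an odd prime.

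Several ingredients come from earlier work. Joins of polygons are the classical models for the universal covers of lens spaces \cite[Example~2.43]{Hat02}, and selecting a vertex in each face is the familiar Sperner labeling of a barycentric subdivision. Cantero-Mor\'an and Medina-Mardones \cite{CM24} use barycentric subdivisions, together with equivariant selections that exist only for prime $r$, to build a different family of operations. The description of surjections as relative chains on a simplex is due to Adamaszek and Jones \cite{AJ13}; see also \cite{BM23}. Our map from permutations to surjections has the same non-degenerate terms as table reduction, so what we contribute there is its description as a product and the resulting short proof. The passage from surjections to graphs and the actions of $\cM$ on simplices and cubes are those of \cite{Med20, KM21, KM22}, and we include their verification.

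\subsection*{Outline}

Section~\ref{s:preliminaries} fixes conventions and Section~\ref{s:structures} recalls May--Steenrod structures. Section~\ref{s:constructions} contains the whole proof, in the form of Theorems~\ref{t:E}, \ref{t:X}, \ref{t:UM}, \ref{t:simplicial} and~\ref{t:cubical}. Section~\ref{s:complements} compares the formulae with those of \cite{KM21} and gives the shorter formula at odd primes. Section~\ref{s:outlook} mentions some questions left open.

\section{Preliminaries} \label{s:preliminaries}

\subsection{Chain complexes}

Complexes are over $\Z$ and homologically graded. Tensor products follow the Koszul sign rule, and the boundary of a linear map is $\partial f = \partial \circ f - (-1)^{|f|} f \circ \partial$.

\subsection{Words}

For a set $V$, let $C(V)$ be the complex whose basis in degree $n \geq 0$ consists of all words $(v_0, \dots, v_n)$ in $V$, with
\[
\partial (v_0, \dots, v_n) = \sum_k (-1)^k (v_0, \dots, \widehat{v}_k, \dots, v_n) \qquad (n > 0).
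\]
A word is \textit{degenerate} if two consecutive letters agree; such words are not set to zero in $C(V)$. Adjoining the empty word gives the free algebra $\Z\langle V \rangle$ under concatenation, graded by length. On words of length at least $2$, the boundary agrees with the graded derivation $\delta$ that sends every letter to the unit.

The \textit{shuffle product} $C(V) \otimes C(V') \to C(V \times V')$ is given by
\[
(v_0, \dots, v_m) \times (v'_0, \dots, v'_n) = \sum \pm \big( (v_{i_0}, v'_{j_0}), \dots, (v_{i_{m+n}}, v'_{j_{m+n}}) \big).
\]
The sum is over the lattice paths $(i_k, j_k)$ from $(0,0)$ to $(m,n)$ that increase one coordinate by $1$ at each step, and the sign is that of the corresponding shuffle. This product is natural for maps of sets, and it satisfies the Leibniz rule \cite[\S5]{EM53}
\begin{equation} \label{e:shuffle}
\partial (a \times b) = \partial a \times b + (-1)^{|a|}\, a \times \partial b.
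\end{equation}

\subsection{Simplicial and cubical sets}

We write $N_\bullet(X)$ for the normalized chains of a simplicial or cubical set and $N^\bullet(X)$ for their linear dual. The complex $N_\bullet(X)$ is the colimit of the chains of the standard simplices $\triangle^n$, or cubes $\square^n$, that map to $X$. We have $N_\bullet(\square^n) = I^{\otimes n}$ with $I = N_\bullet(\triangle^1)$. Cubical cofaces and codegeneracies act on one tensor factor, by the maps between $\Z = N_\bullet(\triangle^0)$ and $I$ that come from the simplex category.

\section{May--Steenrod structures} \label{s:structures}

Let $\rS_r$ be the symmetric group of $\overline{r} = \{1, \dots, r\}$, and let $\rC_r$ be the subgroup generated by the cycle $\rho \colon i \mapsto i+1$. Put $T = \rho - 1$ and $N = \sum_{g \in \rC_r} g$. The complex $\cW(r)$ is free over $\Z[\rC_r]$ on one generator $e_n$ in each degree $n \geq 0$, with
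\begin{equation} \label{e:W}
\partial e_{2m+1} = T e_{2m}, \qquad \partial e_{2m+2} = N e_{2m+1}.
\end{equation}
It is a resolution of $\Z$. An operad $\cO$ is an \textit{$E_\infty$-operad} if $\cO(0) = \Z$ and each $\cO(r)$ is a free $\Z[\rS_r]$-resolution of $\Z$. All group actions are written on the left.

\begin{definition}[\cite{KM21}]
A \textit{May--Steenrod structure} on an operad $\cO$ is a family of $\rC_r$-equivariant chain maps $\psi \colon \cW(r) \to \cO(r)$ that factors as a family of equivariant quasi-isomorphisms to an $E_\infty$-operad followed by a morphism of operads. A May--Steenrod structure on a complex $A$ is one on its endomorphism operad $\End_A$, and then $\psi(e_i) \colon A^{\otimes r} \to A$ is called the \textit{cup-$(r,i)$ product}.
\end{definition}

For a prime $p$ and a cycle $a \in A \otimes \Fp$, write $D_n(a) = \psi(e_n)(a^{\otimes p})$. The Steenrod operations on the class of $a$ are defined from the classes $[D_n(a)]$ by reindexing and multiplying by explicit units \cite[\S2]{May70}.

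As in \cite{KM21}, we take as known that $\cE$, $\cX$ and $\UM$ are $E_\infty$-operads; see \cite{BF04}, \cite{MS03} and \cite[Theorem~3.3]{Med20} respectively. To give a May--Steenrod structure on an $E_\infty$-operad it is enough to exhibit, in each arity, elements that satisfy \eqref{e:W} and whose term of degree $0$ generates $H_0$. In arity $0$ we take $1, 0, 0, \dots$, so from now on $r \geq 1$.

\section{Effective constructions} \label{s:constructions}

All five structures are images of one sequence $w_n \in C(\rS_r)$, as shown in Figure~\ref{f:summary}.

\begin{figure}[ht]
\begin{tikzcd}
\cW(r) \arrow[r, "w"] & C(\rS_r) \arrow[r, "t"] \arrow[d] & \tX(r) \arrow[r, "SL"] \arrow[d] & \UM(r) \arrow[d] \\
& \cE(r) & \cX(r) & \End_{N^\bullet(X)}(r)
\end{tikzcd}
\caption{The maps of this section. The first two vertical arrows set degenerate words to zero, and $X$ is a simplicial or cubical set.}
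\label{f:summary}
\end{figure}

\subsection{Barratt--Eccles operad}

The group $\rS_r$ acts on $C(\rS_r)$ by multiplying each letter on the left, and $\cE(r)$ is the quotient of this complex by the degenerate words.

\begin{definition}
For $i \in \Z/r$ let $x_i$ be the one-letter word $(\rho^i)$. In $\Z\langle \rS_r \rangle$ put
\[
c = \sum_{i \in \Z/r} x_i x_{i+1}, \qquad w_{2m} = x_0\, c^m, \qquad w_{2m+1} = x_0 x_1 c^m.
\]
\end{definition}

\begin{theorem} \label{t:E}
The elements $w_n$ satisfy \eqref{e:W} in $C(\rS_r)$, and $\psi_{\cE}(e_n) = w_n$ is a May--Steenrod structure on $\cE$.
\end{theorem}

\begin{proof}
The element $c = N(x_0x_1)$ is fixed by $\rho$, and $\delta c = \sum_i (x_{i+1} - x_i) = 0$. Hence
\[
\partial w_{2m+1} = (x_1 - x_0)\, c^m = T w_{2m}, \qquad
\partial w_{2m+2} = c \cdot c^m = N w_{2m+1}.
\]
The vertex $w_0 = (\id)$ generates $H_0$.
\end{proof}

\subsection{Surjection operad}

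Let $\tX(r)_n$ be the free abelian group on the words $s$ of length $n+r$ in $\overline{r}$ that are \textit{surjective}, that is, contain every letter. Number the occurrences of $i$ in $s$ by $0, \dots, d_i$. Let $s^{i,j}$ be the result of deleting occurrence $j$ of $i$, read as zero if $d_i = 0$. The boundary and the action of the transposition $\tau_i = (i \ \, i{+}1)$ are
\begin{equation} \label{e:X}
\partial s = \sum_{i,j} (-1)^{d_1 + \dots + d_{i-1} + j}\, s^{i,j}, \qquad
\tau_i \cdot s = (-1)^{d_i d_{i+1}}\, \tau_i \circ s.
\end{equation}
The quotient by degenerate words is $\cX(r)$, with the signs of McClure and Smith.

Up to signs and a shift, $\tX(r)$ is $C(\overline{r})$ modulo non-surjective words; compare \cite{AJ13, BM23}. To record the signs, let $\inv(s)$ count the pairs of positions whose letters are in strictly decreasing order. Define $q \colon C(\overline{r})_{n+r-1} \to \tX(r)_n$ to be zero on non-surjective words, and on the others set
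\[
q(s) = (-1)^{\inv(s) + \sum_i (i-1) d_i}\, s.
\]

\begin{lemma} \label{l:signs}
We have $q \partial = \partial q$, and $q(g \circ s) = \sgn(g)\, g \cdot q(s)$ for $g \in \rS_r$.
\end{lemma}

\begin{proof}
Suppose that occurrence $j$ of $i$ is in position $k$, counted from $0$. Sorting $s$ moves it to position $k' = d_1 + \dots + d_{i-1} + (i-1) + j$, so the number of inversions containing it is $k + k'$ modulo $2$. Deleting it therefore changes the exponent in $q$ by $k + (d_1 + \dots + d_{i-1} + j)$ modulo $2$, which is the difference between the two boundary signs. Composing with $\tau_i$ changes the exponent by $(d_i+1)(d_{i+1}+1) + d_i + d_{i+1} \equiv d_i d_{i+1} + 1$.
\end{proof}

Let $\rB_r$ be the set of non-empty subsets of $\overline{r}$. The barycentric subdivision of the simplex with vertex set $\overline{r}$ is the chain
\[
\beta = \sum_{\pi \in \rS_r} \sgn(\pi)\, (A_1, \dots, A_r) \in C(\rB_r), \qquad A_k = \{\pi(k), \dots, \pi(r)\}.
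\]

\begin{definition}
Let $f \colon \rS_r \times \rB_r \to \overline{r}$ send $(\sigma, A)$ to the first of $\sigma(1), \dots, \sigma(r)$ that lies in $A$. Define $t \colon C(\rS_r) \to \tX(r)$ by
\[
t(a) = q f_*(a \times \beta).
\]
\end{definition}

\begin{theorem} \label{t:X}
The map $t$ is an $\rS_r$-equivariant chain map with $t(\id) = (1, \dots, r)$, and $\psi_{\cX}(e_n) = t(w_n)$ is a May--Steenrod structure on $\cX$.
\end{theorem}

\begin{proof}
For $k > 1$, exchanging $\pi(k-1)$ and $\pi(k)$ reverses $\sgn(\pi)$ and changes only the set $A_k$. Thus the only faces left in $\partial \beta$ are the $(A_2, \dots, A_r)$, all of whose sets omit $\pi(1)$. Since $f(\sigma, A) \in A$, no word of $f_*(a \times \partial \beta)$ is surjective. By \eqref{e:shuffle}, $\partial t(a) = t(\partial a)$.

For $g \in \rS_r$ we have $f(g\sigma, gA) = g f(\sigma, A)$ and $g\beta = \sgn(g) \beta$. This sign cancels the one in Lemma~\ref{l:signs}, so $t$ is equivariant.

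The words of $f_*(\id \times \beta)$ are the non-decreasing words $(\min A_1, \dots, \min A_r)$. Such a word is surjective only if $\min A_k = k$ for every $k$, that is, if $\pi = \id$. Hence $t(\id) = (1, \dots, r)$, which generates $H_0(\cX(r))$. The last claim now follows from Theorem~\ref{t:E}.
\end{proof}

\begin{example} \label{x:small}
In $\tX(2)$ we find
\[
t(w_0) = (1,2), \quad t(w_1) = (1,2,1), \quad t(w_2) = (1,2,1,2) + (1,1,2,1) + (1,2,2,2).
\]
In $\cX(3)$ we find $\psi_{\cX}(e_1) = (1,2,3,1)$ and
\[
\psi_{\cX}(e_2) = (1,2,3,1,2) + (1,2,3,2,3) + (1,3,1,2,3).
\]
\end{example}

\begin{remark}
The surjection complex with the signs of Berger and Fresse is equivariantly isomorphic to $\cX(r)$ \cite[Part~II]{BM23}, so Theorem~\ref{t:X} covers that convention too.
\end{remark}

\subsection{The $E_\infty$-prop $\cM$}

The prop $\cM$ of \cite{Med20} is generated by two cycles $\epsilon \in \cM(1,0)_0$ and $\Delta \in \cM(1,2)_0$ and an element $\mu \in \cM(2,1)_1$, subject to
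\begin{equation} \label{e:M}
\partial \mu = \epsilon \otimes \id - \id \otimes \epsilon, \qquad
\epsilon \mu = 0, \qquad
(\epsilon \otimes \id) \Delta = \id = (\id \otimes \epsilon) \Delta.
\end{equation}
The operad $\UM$ has $\UM(r) = \cM(1,r)$. We iterate the generators by setting
\[
\Delta_0 = \mu_0 = \id, \qquad
\Delta_d = (\Delta_{d-1} \otimes \id) \Delta, \qquad
\mu_d = (-1)^{d-1} \mu (\mu_{d-1} \otimes \id).
\]
Let $\epsilon_j$ apply $\epsilon$ to strand $j$, counted from $0$. For $d \geq 1$ we have
\begin{equation} \label{e:combs}
\epsilon_j \Delta_d = \Delta_{d-1}, \qquad
\partial \mu_d = \sum_{j=0}^d (-1)^j \mu_{d-1} \epsilon_j.
\end{equation}
The first identity is counitality. The second is in \eqref{e:M} for $d = 1$. It follows for larger $d$ because $\epsilon \mu = 0$ gives $\partial \mu_d = (-1)^d \big( \mu_{d-1} \epsilon_d + \mu (\partial \mu_{d-1} \otimes \id) \big)$.

\begin{definition}
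For a surjective word $s$ of length $n+r$, let $\pi_s$ be the permutation of $n+r$ strands that sorts $s$ and keeps equal letters in order. Define $SL \colon \tX(r) \to \UM(r)$ by
\[
SL(s) = (\mu_{d_1} \otimes \dots \otimes \mu_{d_r})\, \pi_s\, \Delta_{n+r-1}.
\]
\end{definition}

\begin{theorem} \label{t:UM}
The map $SL$ is an $\rS_r$-equivariant chain map, and $\psi_{\UM}(e_n) = SL\, t(w_n)$ is a May--Steenrod structure on $\UM$.
\end{theorem}

\begin{proof}
By \eqref{e:combs}, term $j$ of $\partial \mu_{d_i}$ deletes the strand belonging to occurrence $j$ of $i$. It contributes $(-1)^{d_1 + \dots + d_{i-1} + j} SL(s^{i,j})$ to $\partial SL(s)$. Exchanging outputs $i$ and $i+1$ moves $\mu_{d_i}$ past $\mu_{d_{i+1}}$, with sign $(-1)^{d_i d_{i+1}}$. These are the formulae \eqref{e:X}.

It remains to see that $SL\, t(w_0) = \Delta_{r-1}$ generates $H_0 \cong \Z$. Letting $\cM$ act on $\Z$ by $\epsilon = \Delta = \id$ and $\mu = 0$ gives a chain map $\UM(r) \to \Z$, and this map sends $\Delta_{r-1}$ to $1$.
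\end{proof}

\subsection{Cochains of simplicial sets}

We identify $N_\bullet(\triangle^n)$ with the part of positive length of the exterior algebra on the vertices of $\triangle^n$. Let $\epsilon$ be the augmentation, let $\Delta$ be the Alexander--Whitney map
\[
\Delta [v_0, \dots, v_m] = \sum_i [v_0, \dots, v_i] \otimes [v_i, \dots, v_m],
\]
and, following \cite{Med20}, let $\mu(a \otimes b) = (-1)^{|a|} ab$, where $|a|$ is the dimension of $a$.

\begin{theorem} \label{t:simplicial}
For every simplicial set $X$, these maps induce a natural morphism of operads $\UM \to \End_{N^\bullet(X)}$. Its composite with $\psi_{\UM}$ is a natural May--Steenrod structure on $N^\bullet(X)$.
\end{theorem}

\begin{proof}
The Alexander--Whitney map is a chain map with counit $\epsilon$, and $\epsilon \mu = 0$ for degree reasons. The derivation $\delta$ descends to the exterior algebra, where $\delta a = \partial a + \epsilon(a)$. Therefore
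\[
(\partial \mu)(a \otimes b) = (-1)^{|a|} \delta(ab) - (-1)^{|a|} (\partial a)\, b + a\, \partial b = \epsilon(a)\, b - a\, \epsilon(b).
\]
So \eqref{e:M} holds and $\cM$ acts on $N_\bullet(\triangle^n)$. The action is natural, since order-preserving maps commute with $\epsilon$ and $\Delta$ and induce maps of exterior algebras.

Operations with one input pass to the colimit: $\theta \in \UM(r)$ sends a simplex $x \colon \triangle^n \to X$ to $x_*^{\otimes r} \theta [0, \dots, n]$. This makes $N_\bullet(X)$ a natural $\UM$-coalgebra, and its dual a natural $\UM$-algebra. Theorem~\ref{t:UM} gives the last claim.
\end{proof}

\subsection{Cochains of cubical sets}

We have just defined $\epsilon$, $\Delta$ and $\mu$ on $I$. Let $L = \id \otimes \epsilon$ and $R = \epsilon \otimes \id$ be the two projections $I \otimes I \to I$. Identify $(I^{\otimes n})^{\otimes 2}$ with $(I^{\otimes 2})^{\otimes n}$ and, following \cite{KM22}, equip $N_\bullet(\square^n)$ with
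\[
\epsilon^\square = \epsilon^{\otimes n}, \qquad
\Delta^\square = \Delta^{\otimes n}, \qquad
\mu^\square = \sum_{i=1}^n L^{\otimes (i-1)} \otimes \mu \otimes R^{\otimes (n-i)}.
\]

\begin{theorem} \label{t:cubical}
For every cubical set $X$, these maps induce a natural morphism of operads $\UM \to \End_{N^\bullet(X)}$. Its composite with $\psi_{\UM}$ is a natural May--Steenrod structure on $N^\bullet(X)$.
\end{theorem}

\begin{proof}
Since $\partial \mu = R - L$, the boundary of $\mu^\square$ telescopes to $R^{\otimes n} - L^{\otimes n}$. This is the first identity of \eqref{e:M}. The second holds for degree reasons, and counitality holds factor by factor. The maps between $\Z = N_\bullet(\triangle^0)$ and $I$ preserve $\epsilon$, $\Delta$ and $\mu$. Inserting a tensor factor $\Z$, on which $\mu = 0$ and $L = R = \id$, does not change the three formulae. The action is therefore natural for cofaces and codegeneracies. We pass to the colimit and dualize as in Theorem~\ref{t:simplicial}.
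\end{proof}

\section{Comparison and a shorter formula} \label{s:complements}

Nothing in this section is needed for the preceding theorems.

\subsection{The original formulae}

\begin{proposition} \label{p:comparison}
The structures on $\cE$, on $\cX$, and on simplicial and cubical cochains constructed above are those of \cite[\S6]{KM21}.
\end{proposition}

\begin{proof}
Expanding $c^m$ gives the formula of \cite{KM21} for $\psi_{\cE}$.

The map to $\cX$ is defined there by $\psi(e_0) = (1, \dots, r)$ and $\psi(e_n) = h \psi(\partial e_n)$, where $h = \sum_j h_j$ is the following homotopy. If each of $1, \dots, j-1$ occurs exactly once in $s$, then $h_j$ deletes these letters and prefixes $(1, \dots, j)$; otherwise $h_j(s) = 0$. In positive degrees $\partial h + h \partial = \id$ \cite{MS03}. Our chain map therefore satisfies the same recursion provided $h \psi_{\cX}(e_n) = 0$ for $n > 0$.

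Consider a non-degenerate surjective word $s$ in $f_*(w_n \times \beta)$. Whenever its lattice path steps from $(\sigma, A_l)$ to $(\sigma, A_{l+1})$ the value of $f$ changes, so the element removed from $A_l$ is the letter just written. (This is also the rule that forms the terms of table reduction.) The path starts at $(\id, A_1)$. Suppose that its first step in the permutation coordinate is taken at $A_k$. Then $s$ begins with $1, \dots, k$, and the letters $1, \dots, k-1$ do not recur. The letter $k$ does recur, either when it is removed or as the last letter. Thus $h_j(s)$ is degenerate for $j \leq k$ and zero for $j > k$.

The cochain operations of \cite{KM21} apply the formula $SL$ to the non-degenerate words of $\psi_{\cX}(e_n)$. We must show that degenerate words act as zero. On simplices and cubes $\Delta$ is coassociative, and
\[
\mu \Delta = 0, \qquad \mu (\mu \otimes \id) = -\mu (\id \otimes \mu).
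\]
For simplices both identities are read off in the exterior algebra. For cubes the first holds summand by summand. For the second, note that $\epsilon \mu$, $\mu(\mu \otimes \id)$ and $\mu(\id \otimes \mu)$ vanish on $I$. Both composites on $I^{\otimes n}$ thus reduce to the sum, over $i < j$, of the operation that joins the first two arguments in coordinate $i$ and the last two in coordinate $j$. The two joins are applied in opposite orders, which gives the sign. Now if $s$ has two equal consecutive letters, we can rebracket $SL(s)$ so that their strands leave one $\Delta$ and enter one $\mu$. Hence $SL(s)$ acts as zero.
\end{proof}

\begin{remark} \label{r:degenerate}
In \cite{KM21} the map $SL$ is defined on $\cX$, but the relations \eqref{e:M} do not kill degenerate words. For instance,
\[
\partial SL(1,2,1,2) = N \cdot SL(1,2,1) - SL(1,1,2) - SL(1,2,2).
\]
The computation in Theorem~\ref{t:simplicial} also makes $\cM$ act on $C(\{v\})$, with concatenation as the product. There $SL(1,1,2) + SL(1,2,2)$ sends $v$ to $vv \otimes v + v \otimes vv \neq 0$. So in $\UM$ itself one must keep degenerate terms, such as the two in Example~\ref{x:small}. By Proposition~\ref{p:comparison}, the cochain operations are unaffected.
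\end{remark}

\subsection{Odd primes}

Let $p = 2k+1$ be prime. We place the polygon directly in the alphabet $\overline{p}$ by setting
\[
z = (1,2) + (2,3) + \dots + (p,1), \qquad u_{2m} = (1)\, z^m, \qquad u_{2m+1} = (1,2)\, z^m.
\]

\begin{theorem} \label{t:prime}
Let $A$ be a $\UM$-algebra and let $a \in A \otimes \Fp$ be a homogeneous cycle. For every $n \geq 0$, the element $SL\, q(u_{n+p-1})(a^{\otimes p})$ is a cycle homologous to $k!\, D_n(a)$.
\end{theorem}

\begin{proof}
The $u_n$ satisfy \eqref{e:W} by the computation in Theorem~\ref{t:E}. The integer $p-1$ and the permutation $\rho$ are even, so by Lemma~\ref{l:signs} the assignment $\psi'(e_n) = SL\, q(u_{n+p-1})$ is an equivariant chain map $\cW(p) \to \UM(p)$.

The surjective words in $u_{p-1} = (1)\, z^k$ consist of $1$ followed by the pairs $(2,3), \dots, (p-1,p)$ in any order. There are $k!$ of them and all are even permutations. Hence $\psi'$ and $k!\, \psi_{\UM}$ agree on $H_0$. By the comparison theorem for resolutions, their difference is $\partial H + H \partial$ for an equivariant $H$. Evaluation at $a^{\otimes p}$ commutes with boundaries and is $\rho$-invariant, so modulo $p$ it annihilates the images of $T$ and $N$. In particular it annihilates $H \partial e_n$, and the claim follows.
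\end{proof}

Since $k!$ is a unit modulo $p$, the words $u_n$ represent all the operations $D_n$, and hence the Steenrod operations at $p$. The same factorial appears in the classical normalization of the reduced powers \cite{Ste53}.

\begin{example}
For $p = 3$, discarding the degenerate and non-surjective words from $(1)\, z^2$ leaves the three terms of $\psi_{\cX}(e_2)$ in Example~\ref{x:small}.
\end{example}

\section{Outlook} \label{s:outlook}

We have not considered the relations among Steenrod operations. Since $t$ is equivariant for the whole symmetric group, it applies equally to the subgroups of $\rS_{2p}$ and $\rS_{p^2}$ that govern the Cartan and Adem relations. It would be interesting to know whether the products of polygons in Theorem~\ref{t:prime} lead to shorter Cartan coboundaries than those of \cite{CM23}, and whether they give manageable cochains for the Adem relations at odd primes.

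\end{document}
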